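\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Spectral stability of fourth order Steklov problems]{Necessary and sufficient conditions for the spectral stability of two fourth order Steklov problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the uniformly Lipschitz domain perturbations under which the spectra of two biharmonic Steklov problems are stable. For the Dirichlet Biharmonic Steklov (DBS) problem, stability holds if and only if the perimeters converge. For the modified problem, whose energy involves the full Hessian, it holds if and only if the slopes of the boundaries converge in $H^{1/2}$ outside sets of vanishing capacity. Together these results contain the stability theorem of Ferrero and Lamberti. In the first one, the Lipschitz bound cannot be replaced by $W^{1,p}$ convergence for any finite $p$. We also solve the open problem of Ferrero and Lamberti on boundaries with profile $\eps^\alpha b(x'/\eps)$, for every $\alpha>0$: the DBS spectrum is stable exactly when $\alpha>1$, and its asymptotics are given by a cell problem.
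\end{abstract}

\section{Introduction}

This paper is concerned with the dependence on the domain of two eigenvalue problems for the biharmonic operator with the eigenvalue in the boundary conditions. Let $\Om\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain with outer normal $\nu$. The \emph{DBS problem} is
\begin{equation}\label{DBS}
\begin{cases}
\Delta^2u=0&\text{in }\Om,\\
u=0,\quad \Delta u=d\,u_\nu&\text{on }\partial\Om,
\end{cases}
\end{equation}
and the \emph{modified problem}, in which $K$ is the sum of the principal curvatures, is
\begin{equation}\label{MDBS}
\begin{cases}
\Delta^2u=0&\text{in }\Om,\\
u=0,\quad \Delta u-Ku_\nu=\delta\,u_\nu&\text{on }\partial\Om.
\end{cases}
\end{equation}
Both are understood variationally. Their eigenvalues $d_n(\Om)$ and $\delta_n(\Om)$ are the min-max values of
\[
\frac{\int_\Om|\Delta u|^2\,dx}{\int_{\partial\Om}u_\nu^2\,dS}
\qquad\text{and}\qquad
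\frac{\int_\Om|D^2u|^2\,dx}{\int_{\partial\Om}u_\nu^2\,dS}
\]
on the spaces
\[
U(\Om)=\{u\in H^1_0(\Om):\Delta u\in L^2(\Om)\}\qquad\text{and}\qquad V(\Om)=H^2(\Om)\cap H^1_0(\Om)
\]
respectively. These spaces coincide under a uniform exterior ball condition \cite{Ad}. By Fichera's duality, $d_1$ gives the best constant in the $L^2$ estimate of a harmonic function by its boundary values \cite{Fi,BFG,Au}. Problem \eqref{MDBS} comes from the theory of hinged plates.

Let $\Oe$ converge to $\Om$, and let $g_{\eps,j}$, $g_j$ be the functions describing the boundaries in local charts. Ferrero and Lamberti \cite[Theorem 3.2]{FL} proved that the eigenvalues and eigenfunctions of both problems converge if all domains are of class $C^{1,1}$ and, for some $\eta_\eps\to0$,
\begin{equation}\label{AL}
\|D^\beta(g_{\eps,j}-g_j)\|_{L^\infty}=o\big(\eta_\eps^{3/2-|\beta|}\big),\qquad|\beta|\le2 .
\end{equation}
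This condition is due to Arrieta and Lamberti \cite{ArLa}. For oscillating profiles $\eps^\alpha b(x'/\eps)$ it holds when $\alpha>3/2$. It was shown in \cite{FL} that \eqref{MDBS} is unstable for $1\le\alpha\le3/2$, and the behaviour of \eqref{DBS} in the absence of \eqref{AL}, in particular in this range, was left open \cite[Open Problem 5.1]{FL}. In a different direction, $d_1$ is continuous on convex domains by a result of Bucur and Gazzola \cite{BG}. Ferraresso and Lamberti \cite{FeLa} extended this to all $d_n$ and deduced a Babu\v{s}ka paradox for $\delta_n$; see \cite{MN} for the classical paradox.

We give a necessary and sufficient condition for each problem, assuming only that the $g_{\eps,j}$ are equi-Lipschitz and converge uniformly.

For \eqref{DBS}, Theorem \ref{t:DBS} shows that
\[
\text{the spectrum is stable}\iff d_1(\Oe)\to d_1(\Om)\iff|\partial\Oe|\to|\partial\Om| .
\]
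This includes the convex case. The theorem also describes what happens otherwise. Along subsequences the limit problem has the boundary condition $\Delta u=d\,\theta u_\nu$, and $\theta-1$ is pointwise comparable to the density of the excess perimeter.

For \eqref{MDBS}, Theorem \ref{t:MDBS} shows that, when $\Om$ is of class $C^{1,1}$, the spectrum is stable if and only if $\nabla g_{\eps,j}-\nabla g_j$ agrees locally, outside sets of vanishing capacity, with vector fields tending to zero in $H^{1/2}$. The same criterion holds for every Lipschitz $\Om$, once it is restricted to the parts of $\partial\Om$ where functions of $V(\Om)$ can have a nonzero normal derivative. In both theorems stability takes the form of norm convergence of the resolvents, so it includes the eigenfunctions.

It is natural to ask whether the Lipschitz bound is needed. For \eqref{DBS} it is: Proposition \ref{p:example} gives smooth domains converging to a disk in $W^{1,p}$, with $p<\infty$ arbitrary, for which $d_1\to0$. Periodic oscillations can nevertheless be treated with no bound on the slope. For nonconstant $b$, Theorem \ref{t:osc} gives the following picture for \eqref{DBS}.
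\begin{itemize}
\item[(i)] If $\alpha>1$, the spectrum is stable.
\item[(ii)] If $\alpha=1$, a constant weight $\Theta(b)>1$ appears on the oscillating face.
\item[(iii)] If $0<\alpha<1$, the spectrum is unstable. All eigenvalues tend to zero if $b$ attains its minimum only on a null set.
\end{itemize}
Thus for $1<\alpha\le3/2$ problem \eqref{DBS} is stable although \eqref{MDBS} is not. We do not treat \eqref{MDBS} for unbounded slopes.

Convergence of perimeters and the threshold $\alpha=1$ are known for the second order Steklov problem \cite{Bo,BN,FL2}. There the limit weight is the density of the limit surface measure. For \eqref{DBS} one must instead pass to the limit in the square of a normal derivative with no control of the second derivatives. We do so through the Rellich identity, whose use on Lipschitz domains goes back to Ne\v{c}as \cite{Ne} and Jerison and Kenig \cite{JK}. For \eqref{MDBS} we use Whitney's extension method, as in the trace theory of \cite{MMS}. Capacity plays a related role for slip conditions on rough walls \cite{BFN}. The range $\alpha<1$ rests on an entropy bound for the Poisson kernel, in the spirit of the classical $L\log L$ theorem and of the subharmonicity argument of Stein and Weiss \cite{SW}.

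Section \ref{s:prel} contains preliminaries. Sections \ref{s:DBS} and \ref{s:MDBS} deal with problems \eqref{DBS} and \eqref{MDBS} respectively, and Section \ref{s:osc} with oscillating boundaries.

\section{Preliminaries and notation}\label{s:prel}

The parameter $\eps$ runs through a sequence tending to zero, and subsequences are not relabelled. Constants $C$ do not depend on $\eps$. Functions in $H^1_0$ are extended by zero, and $\|\cdot\|$ denotes either the norm of $L^2(\R^N)$ or an operator norm.

\subsection{A criterion for spectral convergence}

We shall realize the resolvents on a Hilbert space independent of $\eps$. Norm convergence then gives convergence of all eigenvalues and of the spectral projections associated with the nonzero ones.

\begin{lemma}\label{l:norm}
Let $B_\eps,B$ be compact self-adjoint operators on a Hilbert space. Suppose that, along any subsequence, $f_\eps\wto f$ implies $\la B_\eps f_\eps,f_\eps\ra\to\la Bf,f\ra$. Then $\|B_\eps-B\|\to0$.
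\end{lemma}

\begin{proof}
Choose unit vectors with $|\la(B_\eps-B)f_\eps,f_\eps\ra|=\|B_\eps-B\|$. Along any subsequence on which $f_\eps$ converges weakly, the left-hand side tends to zero.
\end{proof}

\subsection{Classes of domains}

We use atlases as in \cite{ArLa,FL}.

\begin{definition}
An atlas $\mathcal A$ consists of a number $r_0>0$ and open cuboids $V_1,\dots,V_s$. For $j\le s'$, where $s'<s$, we write $V_j=W_j\times(a_j,b_j)$ in rotated coordinates $(x',x_N)$. A bounded domain $\Om$ is of class $C^{0,1}_M(\mathcal A)$ if it is covered by the sets $\{x\in V_j:\operatorname{dist}(x,\partial V_j)>r_0\}$, it contains $V_j$ for $j>s'$, and
\[
\Om\cap V_j=\{x\in V_j:x_N<g_j(x')\}\qquad\text{for }j\le s',
\]
where $g_j:\overline{W_j}\to[a_j+r_0,b_j-r_0]$ is $M$-Lipschitz.
\end{definition}

The standing assumption of our two stability theorems is
\begin{equation}\tag{H}\label{H}
\Oe,\ \Om\in C^{0,1}_M(\mathcal A),\qquad g_{\eps,j}\to g_j\ \text{ uniformly on }W_j\ \text{ for all }j\le s'.
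\end{equation}
It implies that $\Oe\to\Om$ \emph{compactly}. By this we mean that the $\Oe$ lie in a fixed ball, and that every compact subset of $\Om$, or of $\R^N\setminus\overline\Om$, is eventually contained in $\Oe$, or in $\R^N\setminus\overline{\Oe}$, respectively. In particular the characteristic functions satisfy $1_{\Oe}\to1_\Om$ a.e.

Gluing the vertical directions of the charts by a partition of unity gives a field $X\in C_c^\infty(\R^N;\R^N)$ such that
\begin{equation}\label{X}
|X|\le1,\qquad X\cdot\nu\ge\kappa:=(1+M^2)^{-1/2}\quad\text{a.e.\ on }\partial\Om
\end{equation}
for every $\Om\in C^{0,1}_M(\mathcal A)$.

\subsection{Normal derivatives}

Let $\Om$ be a bounded Lipschitz domain and $u\in U(\Om)$. By a theorem of Ne\v{c}as \cite[Ch.~5]{Ne}, there is $u_\nu\in L^2(\partial\Om)$ such that
\begin{equation}\label{green}
\int_{\partial\Om}\phi\,u_\nu\,dS=\int_\Om(\phi\Delta u+\nabla\phi\cdot\nabla u)\,dx\qquad\text{for all }\phi\in H^1(\Om).
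\end{equation}
Moreover, for every smooth vector field $Y$ the Rellich identity holds:
\begin{equation}\label{rellich}
\int_{\partial\Om}u_\nu^2\,Y\cdot\nu\,dS=\int_\Om\big(2\Delta u\;Y\cdot\nabla u+2(DY\,\nabla u)\cdot\nabla u-|\nabla u|^2\operatorname{div}Y\big)dx .
\end{equation}
It follows from the identity for smooth functions, since $C^\infty(\overline\Om)$ is dense in the space of $u\in H^1(\Om)$ with $\Delta u\in L^2(\Om)$, $u|_{\partial\Om}\in H^1(\partial\Om)$ and $u_\nu\in L^2(\partial\Om)$; see \cite{CD} and \cite[Appendix A]{MS}.

For $F\in L^2(\R^N)$ we put
\[
R_\Om F=-u_\nu,\qquad\text{where }u\in U(\Om)\text{ and }-\Delta u=F\text{ in }\Om .
\]
The map $F\mapsto\nabla u$ is compact in $L^2$. Hence \eqref{rellich}, with a transversal field $Y$, shows that $R_\Om:L^2(\R^N)\to L^2(\partial\Om)$ is compact. If $h\in C(\overline\Om)$ is harmonic in $\Om$, then
\begin{equation}\label{dual}
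\int_{\partial\Om}h\,R_\Om F\,dS=\int_\Om hF\,dx .
\end{equation}
Thus $R_\Om F\,dS$ is a superposition of harmonic measures. By Dahlberg's theorem \cite{Da}, harmonic measure and surface measure are mutually absolutely continuous. Therefore
\begin{equation}\label{pos}
F\ge0\text{ and }F\not\equiv0\text{ in }\Om\quad\Longrightarrow\quad R_\Om F>0\ \text{ a.e.\ on }\partial\Om .
\end{equation}
In particular the range of $R_\Om$ is dense. Indeed, if it contains $k=-w_\nu>0$, then it contains $\phi k=-(\phi w)_\nu$ for every smooth $\phi$.

\begin{lemma}\label{l:H1}
Let $\Oe$, $\Om$ be bounded Lipschitz domains with $\Oe\to\Om$ compactly, and let $F_\eps\wto F$ in $L^2(\R^N)$. Let $u_\eps\in U(\Oe)$ and $u\in U(\Om)$ solve $-\Delta u_\eps=F_\eps$ and $-\Delta u=F$. Then $u_\eps\to u$ in $H^1(\R^N)$.
\end{lemma}

\begin{proof}
The $u_\eps$ are bounded in $H^1$. Any weak limit vanishes outside $\overline\Om$, so it belongs to $H^1_0(\Om)$. It solves the equation in $\Om$, so it equals $u$. Finally, $\|\nabla u_\eps\|^2=\int F_\eps u_\eps\to\int Fu=\|\nabla u\|^2$.
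\end{proof}

\section{Spectral stability for the DBS problem}\label{s:DBS}

\subsection{The functional setting}

For $\theta\in L^\infty(\partial\Om)$ with $\theta\ge1$, we define a compact self-adjoint operator on $L^2(\R^N)$ by
\[
S_{\Om,\theta}=R_\Om^*\,\theta\,R_\Om,\qquad\text{so that}\qquad\la S_{\Om,\theta}F,F\ra=\int_{\partial\Om}\theta\,(R_\Om F)^2\,dS .
\]
Through the isometry $u\mapsto-1_\Om\Delta u$, its positive eigenvalues are the reciprocals of the eigenvalues $d_n(\Om,\theta)$ of
\[
\int_\Om\Delta u\,\Delta v\,dx=d\int_{\partial\Om}\theta\,u_\nu v_\nu\,dS\qquad\text{for all }v\in U(\Om).
\]
For $\theta=1$ we write $S_\Om$; this is the resolvent of \eqref{DBS}. By the min-max principle, $d_n(\Om,\theta)\le d_n(\Om)$. Moreover,
\begin{equation}\label{strict}
d_1(\Om,\theta)=d_1(\Om)\iff\theta=1\ \text{ a.e.}
\end{equation}
Indeed, $|R_\Om F|\le R_\Om|F|$, so the norm of $R_\Om$ is attained at some $F\ge0$, and $R_\Om F>0$ a.e.\ by \eqref{pos}.

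\subsection{The stability result}

We write $R_\eps$, $\nu_\eps$, $dS_\eps$ for the objects attached to $\Oe$, and $R$, $\nu$, $dS$ for those attached to $\Om$. Surface measures are regarded as measures on $\R^N$.

\begin{theorem}\label{t:DBS}
Assume \eqref{H}. Every subsequence has a further subsequence along which
\[
dS_\eps\wto\rho\,dS\qquad\text{and}\qquad\|S_{\Oe}-S_{\Om,\theta}\|\to0,
\]
where $1\le\rho,\theta\le\sqrt{1+M^2}$ and
\begin{equation}\label{comp}
\frac{\rho-1}{12(1+M^2)}\le\theta-1\le12(1+M^2)(\rho-1)\qquad\text{a.e.\ on }\partial\Om .
\end{equation}
In particular $\limsup d_n(\Oe)\le d_n(\Om)$ for all $n$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $|\partial\Oe|\to|\partial\Om|$;
\item[(ii)] $\|S_{\Oe}-S_\Om\|\to0$;
\item[(iii)] $d_n(\Oe)\to d_n(\Om)$ for every $n$;
\item[(iv)] $d_1(\Oe)\to d_1(\Om)$.
\end{itemize}
\end{theorem}

The proof is divided into three lemmas, in which \eqref{H} is assumed.

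\begin{lemma}\label{l:limits}
If $F_\eps\wto F$ in $L^2(\R^N)$, then in the weak sense of measures
\begin{equation}\label{three}
\nu_\eps\,dS_\eps\wto\nu\,dS,\quad R_\eps F_\eps\,dS_\eps\wto RF\,dS,\quad(R_\eps F_\eps)^2\nu_\eps\,dS_\eps\wto(RF)^2\nu\,dS .
\end{equation}
Furthermore,
\begin{equation}\label{limsup}
\limsup\int(R_\eps F_\eps)^2\,dS_\eps\le\kappa^{-1}\int(RF)^2\,dS .
\end{equation}
\end{lemma}

\begin{proof}
Test the three measures with smooth functions, and use the divergence theorem, \eqref{green} and \eqref{rellich} respectively. The resulting volume integrals converge by Lemma \ref{l:H1}. Testing the first and the third measure with the field $X$ of \eqref{X} gives \eqref{limsup} and shows that all the masses are bounded.
\end{proof}

Let $F_0$ be the characteristic function of a ball containing all the domains. Put $k_\eps=R_\eps F_0$ and $k=RF_0$, so that $k>0$ a.e. We pass to a subsequence along which $dS_\eps$, $k_\eps^2\,dS_\eps$ and $k_\eps\nu_\eps\,dS_\eps$ converge. Since $|\nu_\eps|=1\le\kappa^{-1}X\cdot\nu_\eps$, it follows from \eqref{three} that
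\begin{equation}\label{rhotheta}
dS_\eps\wto\rho\,dS,\qquad k_\eps^2\,dS_\eps\wto\theta k^2\,dS,\qquad\text{with }1\le\rho,\theta\le\kappa^{-1}.
\end{equation}
The limit of $k_\eps\nu_\eps\,dS_\eps$ is also absolutely continuous with respect to $dS$, because $2k_\eps\le1+k_\eps^2$.

\begin{lemma}\label{l:theta}
Along this subsequence, $\|S_{\Oe}-S_{\Om,\theta}\|\to0$.
\end{lemma}

\begin{proof}
Let $w_\eps\in U(\Oe)$ and $w\in U(\Om)$ have Laplacian $-1$, and let $\phi\in C_c^\infty(\R^N)$. By Lemma \ref{l:H1}, the functions $G_\eps=-1_{\Oe}\Delta(\phi w_\eps)$ converge in $L^2$ to $G=-1_\Om\Delta(\phi w)$. Also $R_\eps G_\eps=\phi k_\eps$ and $RG=\phi k$.

Let $F_\eps\wto F$. Applying \eqref{limsup} to $F_\eps-G_\eps$, we get
\[
\limsup\int(R_\eps F_\eps-\phi k_\eps)^2\,dS_\eps\le\kappa^{-1}\int(RF-\phi k)^2\,dS .
\]
On the other hand, $\int\phi^2k_\eps^2\,dS_\eps\to\int\theta\phi^2k^2\,dS$. The functions $\phi k$ are dense in $L^2(\partial\Om)$. Letting $\phi k\to RF$, we obtain $\int(R_\eps F_\eps)^2dS_\eps\to\int\theta(RF)^2dS$, and Lemma \ref{l:norm} applies.
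\end{proof}

\begin{lemma}\label{l:comp}
The densities in \eqref{rhotheta} satisfy \eqref{comp}.
\end{lemma}

\begin{proof}
Let $q(t,\xi)$ be a polynomial of degree at most two in $t\in\R$ and at most one in $\xi\in\R^N$. Then $q(k_\eps,\nu_\eps)\,dS_\eps\wto\la q\ra\,dS$ for a density $\la q\ra$ which depends linearly on $q$. We have $\la q\ra\ge0$ a.e.\ whenever $q\ge0$ on $\R\times S^{N-1}$. By \eqref{X}, for each $c\in\R$,
\[
X\cdot\la(t-c)^2\xi\ra\ge\kappa\la(t-c)^2\ra\qquad\text{a.e.}
\]
By separability, these properties hold for all $q$ and $c$ outside a single null set.

Fix a point outside this set at which $k>0$. From now on $k$, $\nu$, $X$ are constants. Put $\tau=t/k$. By \eqref{three} and \eqref{rhotheta},
\[
\la1\ra=\rho,\qquad\la\tau\ra=1,\qquad\la\tau^2\ra=\theta,\qquad\la\xi\ra=\la\tau^2\xi\ra=\nu .
\]
Let $A=\rho-1$, $B=\theta-1$, $e=X\cdot(\nu-\xi)$ and $f=1-\nu\cdot\xi$. Then
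\[
\la(\tau-1)^2\ra=A+B,\qquad\la e\ra\le\la f\ra=A,\qquad\la\tau^2e\ra\le\la\tau^2f\ra=B,
\]
and
\begin{equation}\label{AB}
\kappa(A+B)\le\la(\tau-1)^2X\cdot\xi\ra=2\la\tau e\ra .
\end{equation}
For $|\xi|=1$ we have $e^2\le|\nu-\xi|^2=2f$. Write $\tau e=e+(\tau-1)e=\tau^2e+(1-\tau)\tau e$. Young's inequality gives
\[
\tau e\le e+\frac\kappa4(\tau-1)^2+\frac2\kappa f,\qquad
\tau e\le\tau^2e+\frac\kappa4(\tau-1)^2+\frac2\kappa\tau^2f .
\]
Inserting each of these in \eqref{AB}, we find $\frac\kappa2(A+B)\le(2+\frac4\kappa)\min\{A,B\}$. Hence $A+B\le12\kappa^{-2}\min\{A,B\}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:DBS}]
Only the equivalences remain. Condition (i) holds if and only if $\rho=1$ for every subsequence as above. By \eqref{comp}, this happens if and only if $\theta=1$ for every such subsequence. Thus (i) implies (ii), and (iv) implies (i) by \eqref{strict}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.
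\end{proof}

\begin{remark}
Under \eqref{H}, condition (i) is equivalent to $\nabla g_{\eps,j}\to\nabla g_j$ in $L^1(W_j)$ for all $j$, by the strict convexity of the area integrand. Hausdorff convergence of convex domains to a convex domain implies \eqref{H}, for a suitable atlas, and (i). So the continuity theorems of \cite{BG,FeLa} are special cases.
\end{remark}

\subsection{Optimality of the Lipschitz bound}

The domains in the next example converge uniformly to the unit disk, and so do their perimeters to $2\pi$.

\begin{proposition}\label{p:example}
For every $p\in(1,\infty)$ there are planar domains $\Oe=\{re^{i\vartheta}:0\le r<r_\eps(\vartheta)\}$ with analytic boundaries such that $r_\eps\to1$ in $W^{1,p}(0,2\pi)$ and $d_1(\Oe)\to0$.
\end{proposition}

\begin{proof}
Let $\gamma=1/p$. Choose $s_\eps\to1$, $s_\eps<1$, so fast that $\eps\int_0^{2\pi}|1-s_\eps e^{it}|^{-1}dt\to\infty$. For $|z|<1/s_\eps$ put
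\[
\zeta=\frac{1-s_\eps z}{\eps},\quad q_0=(1+\zeta^{-\gamma})^{-1/\gamma},\quad q=\frac{q_0}{q_0(0)},\quad
f(z)=z\exp\int_0^z\frac{q(w)-1}{w}\,dw .
\]
Since $\operatorname{Re}\zeta>0$, we have $|q_0|\le\min\{1,|\zeta|\}$. Moreover $q_0(0)\to1$, and $q(z)\to1$ for $|z|=1$, $z\ne1$.

Let $\beta=\gamma\pi/2$. From $|\arg\zeta^{-\gamma}|<\beta$ we get
\[
|1+\zeta^{-\gamma}|\sin\big(\beta-|\arg(1+\zeta^{-\gamma})|\big)\ge\sin\beta\ge\gamma .
\]
Hence $\pi/2-|\arg q|\ge|q_0|^\gamma$, and so $\operatorname{Re}q\ge c|q|^{1+\gamma}>0$ with $c$ independent of $\eps$. As $zf'/f=q$, the map $f$ is univalent and starlike. It takes the unit disk onto a domain $\Oe$ of the required form.

The function $t\mapsto\log(e^{-it}f(e^{it}))$ has mean zero, and its derivative $i(q-1)$ tends to zero in $L^1$. Thus $r_\eps\to1$ uniformly. Along the boundary, $d\vartheta=\operatorname{Re}q\,dt$ and $d\log r_\eps=-\operatorname{Im}q\,dt$. Therefore
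\[
\int_0^{2\pi}|r_\eps'/r_\eps|^p\,d\vartheta=\int_0^{2\pi}|\operatorname{Im}q|^p(\operatorname{Re}q)^{1-p}\,dt\to0
\]
by dominated convergence, since the integrand is at most $C|q|^{1-\gamma(p-1)}\le C$.

Finally, let $F$ be the characteristic function of $\{|x|<1/2\}$ divided by its area. By \eqref{dual} and the mean value property, $R_\eps F$ is the Poisson kernel of $\Oe$ with pole $0$. Hence
\[
\frac{\|F\|^2}{d_1(\Oe)}\ge\int(R_\eps F)^2\,dS_\eps=\frac1{4\pi^2}\int_0^{2\pi}\frac{dt}{|f'(e^{it})|}\ge c\int_0^{2\pi}\frac{dt}{|\zeta(e^{it})|}\to\infty .\qedhere
\]
\end{proof}

\section{Spectral stability for the modified problem}\label{s:MDBS}

\subsection{The functional setting}

We give $V(\Om)$ the norm $\|D^2u\|_{L^2(\Om)}$. By the Poincar\'e inequality it is equivalent to the $H^2$ norm, uniformly for domains in a fixed ball. The map $I_\Om u=1_\Om D^2u$ embeds $V(\Om)$ isometrically in $\mathcal H=L^2(\R^N;\R^{N\times N})$. Let $\Pi_\Om$ be the orthogonal projection onto its range. We define a compact self-adjoint operator $T_\Om$ on $\mathcal H$ by
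\[
\la T_\Om H,H\ra=\int_{\partial\Om}u_\nu^2\,dS,\qquad\text{where }I_\Om u=\Pi_\Om H .
\]
Its positive eigenvalues are the numbers $1/\delta_n(\Om)$. If there are fewer than $n$ of them, we set $\delta_n(\Om)=\infty$. Recall that for $u\in V(\Om)$ one has $\nabla u=u_\nu\nu$ on $\partial\Om$, and that $u_\nu=0$ if and only if $u\in H^2_0(\Om)$.

We write $H^{1/2}$ for $H^{1/2}(\R^{N-1})$, scalar or vector valued, with the norm
\[
\|f\|_{H^{1/2}}^2=\int|f|^2\,dy+\iint\frac{|f(y)-f(z)|^2}{|y-z|^N}\,dy\,dz .
\]
For measurable $E\subset\R^{N-1}$ we put
\[
\operatorname{cap}E=\inf\{\|\chi\|^2_{H^{1/2}}:\chi\ge1\text{ a.e.\ on }E\}.
\]
On open sets this is the usual $H^{1/2}$ capacity.

\begin{definition}
Let $\mathcal N_j$ be the space of functions $a\in H^{1/2}$ with compact support in $W_j$ such that $a\nabla g_j\in H^{1/2}$. A measurable set $A\subset W_j$ is \emph{regular} if some $a\in\mathcal N_j$ satisfies $a\ge1$ a.e.\ on $A$.
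\end{definition}

If $g_j\in H^{3/2}_{loc}(W_j)$, for instance if $\Om$ is of class $C^{1,1}$, then the regular sets are simply the relatively compact measurable subsets of $W_j$, up to null sets.

\subsection{The stability result}

\begin{theorem}\label{t:MDBS}
Assume \eqref{H}. Then $\liminf\delta_n(\Oe)\ge\delta_n(\Om)$ for all $n$, and the following are equivalent:
\begin{itemize}
\item[(i)] $\delta_n(\Oe)\to\delta_n(\Om)$ for every $n$;
\item[(ii)] $\|T_{\Oe}-T_\Om\|\to0$;
\item[(iii)] for every $j\le s'$ and every regular set $A\subset W_j$ there are vector fields $\xi_\eps$ such that
\[
\|\xi_\eps\|_{H^{1/2}}\to0\qquad\text{and}\qquad\operatorname{cap}\{x'\in A:\nabla g_{\eps,j}-\nabla g_j\ne\xi_\eps\}\to0 .
\]
\end{itemize}
\end{theorem}

We abbreviate $I_\eps=I_{\Oe}$, $I=I_\Om$, and similarly for $\Pi$. The proof goes through two intermediate conditions.
\begin{itemize}
\item[(R)] For every $u\in V(\Om)$ there are $u_\eps\in V(\Oe)$ with $I_\eps u_\eps\to Iu$.
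\item[(N)] For every $j\le s'$ and $a\in\mathcal N_j$ there are $a_\eps$ such that $a_\eps\to a$ and $a_\eps\nabla g_{\eps,j}\to a\nabla g_j$ in $H^{1/2}$.
\end{itemize}
When working in one chart we drop the index $j$. We extend $g_\eps$ and $g$ to $\R^{N-1}$ by composing them with the projection onto $\overline W$. The first lemma shows that the boundary term is always continuous for this problem.

\begin{lemma}\label{l:bdry}
Let $u_\eps\in V(\Oe)$ and $I_\eps u_\eps\wto H$. Then $H=Iu$ for some $u\in V(\Om)$, we have $u_\eps\to u$ in $H^1(\R^N)$, and
\[
\int(u_\eps)_\nu^2\,dS_\eps\to\int u_\nu^2\,dS .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:H1}, $u_\eps$ converges in $H^1$ to some $u\in H^1_0(\Om)$. Testing inside and outside $\Om$ shows that $H=1_\Om D^2u$.

Let $\sigma$ be a smooth odd function with $\sigma=1$ on $[\kappa,1]$. Put
\[
\Phi(x,p)=|p|\,p\;\sigma\big(X(x)\cdot p/|p|\big),\qquad\Phi(x,0)=0 .
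\]
Then $\Phi$ is of class $C^1$, $|D_x\Phi|\le C|p|^2$ and $|D_p\Phi|\le C|p|$. By \eqref{X}, $\Phi(x,\nabla u_\eps)\cdot\nu_\eps=(u_\eps)_\nu^2$ on $\partial\Oe$. The divergence theorem gives
\[
\int(u_\eps)_\nu^2\,dS_\eps=\int_{\R^N}\big((\operatorname{div}_x\Phi)(x,\nabla u_\eps)+D_p\Phi(x,\nabla u_\eps):I_\eps u_\eps\big)dx,
\]
and the same formula holds for $u$. The first term converges in $L^1$, and $D_p\Phi(x,\nabla u_\eps)$ converges strongly in $L^2$. The claim follows.
\end{proof}

\begin{lemma}\label{l:R}
We have $\liminf\delta_n(\Oe)\ge\delta_n(\Om)$. Conditions {\rm(i)}, {\rm(ii)} and {\rm(R)} are equivalent.
\end{lemma}

\begin{proof}
Assume (R) and let $H_\eps\wto H$. By Lemma \ref{l:bdry}, every weak limit of $\Pi_\eps H_\eps$ has the form $Iu$. Testing with the sequences provided by (R) shows that $Iu=\Pi H$. Lemmas \ref{l:bdry} and \ref{l:norm} then give (ii), and (ii) implies (i).

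Next, pass to a subsequence along which $1/\delta_l(\Oe)\to\mu_l$ for every $l$. For the indices with $\mu_l>0$, choose orthonormal eigenfunctions $u_{\eps,l}$; we may assume that $I_\eps u_{\eps,l}\wto Iu_l$. Let $B(u,v)=\int u_\nu v_\nu\,dS$. By Lemma \ref{l:bdry} and polarization,
\begin{equation}\label{orth}
B(u_l,u_l)=\mu_l,\qquad B(u_l,u_m)=0\ \ (l\ne m),\qquad\Big\|\sum_lc_lIu_l\Big\|^2\le\sum_lc_l^2 .
\end{equation}
The min-max principle gives $\mu_n\le1/\delta_n(\Om)$, which is the first assertion.

Assume now (i), so that $\mu_l=1/\delta_l(\Om)$. Let $\mu_n>0$, and suppose that $u_1,\dots,u_{n-1}$ are orthonormal eigenfunctions for $\delta_1(\Om),\dots,\delta_{n-1}(\Om)$. By \eqref{orth}, $u_n$ is orthogonal to them. Thus
\[
\mu_n=B(u_n,u_n)\le\mu_n\|Iu_n\|^2\le\mu_n .
\]
So $u_n$ is a normalized eigenfunction, and $I_\eps u_{\eps,n}\to Iu_n$ strongly. By induction, the $u_n$ form a basis of the orthogonal complement of $H^2_0(\Om)$ in $V(\Om)$.

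The functions $u$ with $\Pi_\eps Iu\to Iu$ along our subsequence form a closed subspace of $V(\Om)$. It contains all the $u_n$ and $C_c^\infty(\Om)$, so it is the whole space. Since the argument applies to every subsequence, (R) holds.
\end{proof}

The following lifting result is of a known type, see \cite{MMS}. We prove it because the uniformity of the constant matters.

\begin{lemma}\label{l:lift}
Let $g$ be $M$-Lipschitz on $\R^{N-1}$, let $h>0$, and put $D_h=\{g(x')-h<x_N<g(x')\}$. Let $f\in H^1(\R^{N-1})$ and $P=(P',P_N)\in H^{1/2}$ satisfy $\nabla f=P'+P_N\nabla g$. Then there is $v\in H^2(D_h)$ with $v(\cdot,g)=f$, $\nabla v(\cdot,g)=P$ and
\[
\|v\|_{H^2(D_h)}\le C(N,M,h)\big(\|f\|_{L^2}+\|P\|_{H^{1/2}}\big).
\]
\end{lemma}

\begin{proof}
Take a Whitney decomposition of $\{x_N<g(x')\}$ into dyadic cubes $Q$ of side $\ell_Q$, with its partition of unity $\phi_Q$ \cite[Ch.~VI]{St}. Let $Q'$ be the projection of $Q$ onto $\R^{N-1}$. The cube $B_Q=10Q'$ contains the projections of all Whitney cubes touching $Q$.

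Put $\gamma(y)=(y,g(y))$. Let $P_Q$ be the mean of $P$ on $Q'$, and let $o_Q^2$ be the mean of $|P-P_Q|^2$ on $B_Q$. Let $A_Q$ be the affine function on $\R^N$ with gradient $P_Q$ such that $f-A_Q\circ\gamma$ has mean zero on $Q'$. We define $v=\sum_Q\phi_QA_Q$.

The compatibility condition gives $|\nabla(f-A_Q\circ\gamma)|\le(1+M)|P-P_Q|$. By the Poincar\'e inequality, the mean of $|f-A_Q\circ\gamma|$ on $B_Q$ is at most $C\ell_Qo_Q$. Hence, if $\tilde Q$ touches $Q$, then $|P_{\tilde Q}-P_Q|\le Co_Q$ and $|A_{\tilde Q}-A_Q|\le C\ell_Qo_Q$ on $Q$. It follows that
\begin{equation}\label{whit}
|D^i(v-A_Q)|\le C\ell_Q^{1-i}o_Q\quad\text{on }Q,\qquad i=0,1,2 .
\end{equation}
Consequently
\[
\int|D^2v|^2dx\le C\sum_Q\ell_Q^{N-2}o_Q^2\le C\sum_Q\ell_Q^{-N}\iint_{B_Q\times B_Q}|P(y)-P(z)|^2dy\,dz\le C\|P\|^2_{H^{1/2}} .
\]
In the last step we used that a pair $(y,z)$ lies in $B_Q\times B_Q$ for a bounded number of cubes of each size, and only when $\ell_Q\ge c|y-z|$.

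By \eqref{whit}, $v(y,g(y)-t)\to f(y)$ and $\nabla v(y,g(y)-t)\to P(y)$ as $t\to0^+$, at every $L^2$ Lebesgue point $y$ of $f$ and $P$. Integration along vertical segments now bounds $\nabla v$ and $v$ in $L^2(D_h)$.
\end{proof}

\begin{lemma}\label{l:RN}
Conditions {\rm(R)} and {\rm(N)} are equivalent.
\end{lemma}

\begin{proof}
Flattening the graph shows that the trace map $v\mapsto v(\cdot,g_\eps)$ is bounded from $H^1(\{x_N<g_\eps\})$ to $H^{1/2}$, uniformly in $\eps$. Moreover,
\begin{equation}\label{trace}
v(\cdot,g_\eps)\to v(\cdot,g)\quad\text{in }H^{1/2}\qquad\text{for every }v\in H^1(\R^N).
\end{equation}
For $v\in C_c^\infty(\R^N)$ the differences tend to zero in $L^2$ and are bounded in $H^1$, and the general case follows by density. We regard each $u\in V(\Om)$ as the restriction of a function $\tilde u\in H^2(\R^N)$. By Lemma \ref{l:bdry}, $I_\eps u_\eps\to Iu$ is equivalent to $\|u_\eps-\tilde u\|_{H^2(\Oe)}\to0$.

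Assume (N). By a partition of unity, it suffices to prove (R) when $\tilde u$ has compact support in one cuboid $V_j$. If $j>s'$ we take $u_\eps=u$. Otherwise $\tilde u(\cdot,g)=0$ and $\nabla\tilde u(\cdot,g)=a(-\nabla g,1)$ with $a\in\mathcal N_j$. With $a_\eps$ as in (N), put
\[
f_\eps=\tilde u(\cdot,g_\eps),\qquad P_\eps=\nabla\tilde u(\cdot,g_\eps)-a_\eps(-\nabla g_\eps,1).
\]
By the chain rule, $\nabla f_\eps=P_\eps'+P_{\eps,N}\nabla g_\eps$. By \eqref{trace}, $f_\eps$ and $P_\eps$ tend to zero in $H^{1/2}$. Let $v_\eps$ be given by Lemma \ref{l:lift} with $h=b_j-a_j$, and let $\zeta\in C_c^\infty(V_j)$ equal $1$ on the support of $\tilde u$. Then $u_\eps=\zeta(\tilde u-v_\eps)$ belongs to $V(\Oe)$, and $\|u_\eps-\tilde u\|_{H^2(\Oe)}\to0$.

Assume (R), and let $a\in\mathcal N_j$. Let $\zeta\in C_c^\infty(V_j)$ equal $1$ near the graph of $g$ over the support of $a$. Apply Lemma \ref{l:lift} with $f=0$ and $P=a(-\nabla g,1)$, and put $u=\zeta v\in V(\Om)$. Let $u_\eps$ be as in (R). Since $\zeta u_\eps$ vanishes on the graph of $g_\eps$, we have $\nabla(\zeta u_\eps)(\cdot,g_\eps)=a_\eps(-\nabla g_\eps,1)$ for some $a_\eps$. By the uniform trace bound and \eqref{trace}, these fields converge in $H^{1/2}$ to $\nabla(\zeta\tilde u)(\cdot,g)=a(-\nabla g,1)$.
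\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:MDBS}]
It remains to show that (N) is equivalent to (iii). We use two elementary facts.

First, suppose that $f_\eps\to f$ in $L^2$ and $|f_\eps(y)-f_\eps(z)|\le C|h_\eps(y)-h_\eps(z)|$, where the vector valued functions $h_\eps$ converge in $H^{1/2}$. Then $f_\eps\to f$ in $H^{1/2}$, by generalized dominated convergence. In particular, products of uniformly bounded sequences converging in $H^{1/2}$ converge in $H^{1/2}$.

Second, let $\psi$ be $L$-Lipschitz with $\psi(0)=0$. For numbers $a,\tilde a$ and vectors $G,\tilde G$ of length at most $M$,
\begin{equation}\label{psi}
|\psi(a)G-\psi(\tilde a)\tilde G|\le L\big(2M|a-\tilde a|+|aG-\tilde a\tilde G|\big).
\end{equation}
This follows from $|\psi(\tilde a)|\le L|\tilde a|$ and $\tilde a(G-\tilde G)=aG-\tilde a\tilde G-(a-\tilde a)G$. In particular, $a\in\mathcal N_j$ implies $\psi(a)\in\mathcal N_j$.

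Assume (N). Let $a\in\mathcal N_j$ satisfy $a\ge1$ on $A$, and let $a_\eps$ be as in (N). Take $\psi(t)=\min\{2t_+,1\}$. By the two facts above,
\[
\xi_\eps:=\psi(a_\eps)\nabla g_\eps-\psi(a)\nabla g\to0\quad\text{in }H^{1/2}.
\]
On $A\cap\{a_\eps\ge1/2\}$ we have $\xi_\eps=\nabla g_\eps-\nabla g$. On the rest of $A$ we have $2(a-a_\eps)\ge1$, so this part has capacity at most $4\|a-a_\eps\|_{H^{1/2}}^2$. Thus (iii) holds.

Assume (iii), and let $a\in\mathcal N_j$. Put $\psi_t(s)=\operatorname{sgn}(s)\min\{(|s|-t)_+,1/t\}$. By the two facts, $\psi_t(a)\to a$ and $\psi_t(a)\nabla g\to a\nabla g$ in $H^{1/2}$ as $t\to0$. The set $\{|a|>t\}$ is regular, because $|a|/t\in\mathcal N_j$. By a diagonal argument, we may therefore suppose that $a$ is bounded and vanishes outside a regular set $A$.

Let $\xi_\eps$ be as in (iii). Choose $\chi_\eps\to0$ in $H^{1/2}$ with $\chi_\eps\ge1$ a.e.\ on the exceptional set. After truncation, $0\le\chi_\eps\le1$ and $|\xi_\eps|\le2M$. Put $a_\eps=(1-\chi_\eps)a$. Then $a_\eps\to a$ and
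\[
a_\eps\nabla g_\eps=(1-\chi_\eps)(a\nabla g+a\xi_\eps)\to a\nabla g\quad\text{in }H^{1/2},
\]
which is (N).
\end{proof}

\begin{remark}
Condition (iii) holds if $g_{\eps,j}-g_j\to0$ in $H^{3/2}_{loc}(W_j)$. It also holds, with $\xi_\eps=0$, for any equi-Lipschitz perturbation confined to a ball of vanishing radius. Such a perturbation may create corners, so convergence in $H^{3/2}$ is not necessary.
\end{remark}

\begin{remark}
Let us see how \cite[Theorem 3.2]{FL} follows. Condition \eqref{AL} gives convergence in $C^1$, so Theorem \ref{t:DBS} applies. For $\xi_\eps=\zeta\nabla(g_{\eps,j}-g_j)$ with $\zeta\in C_c^\infty(W_j)$, it also gives
\[
\|\xi_\eps\|^2_{H^{1/2}}\le C\|\xi_\eps\|_{L^2}\|\xi_\eps\|_{H^1}=o(\eta_\eps^{1/2})\,o(\eta_\eps^{-1/2})\to0,
\]
so Theorem \ref{t:MDBS} applies. The connecting operators $E_\eps$ of \cite{FL} satisfy $I_\eps E_\eps u\to Iu$. Hence norm convergence implies the compact convergence proved there.

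In general, the eigenfunctions of \eqref{DBS} converge in $H^1$ and their Laplacians converge in $L^2$. They converge in $H^2$ whenever (iii) holds and $\|u\|_{H^2(\Oe)}\le C\|\Delta u\|_{L^2(\Oe)}$ on $U(\Oe)$, as is the case under \eqref{AL} by \cite[Lemma 3.4]{FL}. It suffices to apply this estimate to the difference between the eigenfunctions and a sequence given by (R) for their limit.
\end{remark}

\section{Oscillating boundaries}\label{s:osc}

We adopt the setting of \cite[Section 4]{FL}. Let $W\subset\R^{N-1}$ be a cuboid or a bounded $C^{1,1}$ domain, and let $\T=\R^{N-1}/\mathbb Z^{N-1}$. Let $b\in C^{1,1}(\T)$ be nonnegative and nonconstant, and let $\alpha>0$. Put $g_\eps(x')=\eps^\alpha b(x'/\eps)$ and
\[
\Om=W\times(-1,0),\qquad\Oe=\{x'\in W,\ -1<x_N<g_\eps(x')\}.
\]
We denote by $\Gamma$ and $\Gamma_\eps$ the upper faces of these domains, and we set $Z=\{y'\in\T:b(y')=\min b\}$. Note that $|Z|<1$.

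For $\tau\ge1$, let $\theta_\tau$ equal $\tau$ on $\Gamma$ and $1$ on $\partial\Om\setminus\Gamma$, and put $d_n^\tau=d_n(\Om,\theta_\tau)$. These eigenvalues are continuous and nonincreasing in $\tau$. By \eqref{strict}, $d_1^\tau<d_1(\Om)$ for $\tau>1$.

\subsection{The cell problem and the limit spectrum}

For $\beta\in C^{1,1}(\T)$ let $D=\{(y',y_N)\in\T\times\R:y_N<\beta(y')\}$. Let $\omega$ be the unique solution of
\[
\Delta\omega=0\ \text{ in }D,\qquad\omega=0\ \text{ on }\partial D,\qquad\omega+y_N\ \text{ bounded},
\]
extended by zero outside $D$. Then $\omega\in C^1(\overline D)$, and $\omega+y_N$ tends to a constant exponentially fast, together with its derivatives, as $y_N\to-\infty$. By the maximum principle,
\begin{equation}\label{bounds}
(\min\beta-y_N)_+\le\omega\le(\max\beta-y_N)_+ .
\end{equation}
Put $k(y')=|\nabla\omega(y',\beta(y'))|$, which is positive by Hopf's lemma, and $J=\sqrt{1+|\nabla\beta|^2}$. We define
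\[
\Theta(\beta)=\int_{\partial D}|\nabla\omega|^2\,dS=\int_\T k^2J\,dy' .
\]

\begin{theorem}\label{t:osc}
Let $\alpha>0$ and $\Theta_\eps=\Theta(\eps^{\alpha-1}b)$. Then
\[
d_n(\Oe)-d_n^{\Theta_\eps}\to0\qquad\text{for every }n,
\]
and $\|S_{\Oe}-S_{\Om,\theta_\tau}\|\to0$ along any sequence for which $\Theta_\eps\to\tau<\infty$. Moreover:
\begin{itemize}
\item[(i)] If $\alpha>1$, then $\Theta_\eps\to1$ and $d_n(\Oe)\to d_n(\Om)$.
\item[(ii)] If $\alpha=1$, then $d_n(\Oe)\to d_n^{\Theta(b)}$ and $\Theta(b)>1$.
\item[(iii)] If $0<\alpha<1$, then $\liminf\Theta_\eps\ge1+\frac1{6N}\log\frac1{|Z|}>1$. If $|Z|=0$, then $\Theta_\eps\to\infty$ and $d_n(\Oe)\to0$ for every $n$.
\end{itemize}
In particular, the spectrum of \eqref{DBS} is stable if and only if $\alpha>1$.
\end{theorem}

When $\alpha<1$ and $|Z|>0$, the theorem reduces the problem to the behaviour of the number $\Theta_\eps$, whose limit we do not compute.

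We begin with the cell problem. Green's formula with $\omega$ shows that a bounded harmonic function $h$ on $D$, continuous up to the boundary, satisfies
\begin{equation}\label{mean}
\int_\T h(y',t)\,dy'=\int_\T h(y',\beta(y'))\,kJ\,dy'\qquad\text{for all }t<\min\beta .
\end{equation}

\begin{lemma}\label{l:cell}
For every $\beta\in C^{1,1}(\T)$ the following statements hold.
\begin{itemize}
\item[(a)] $\int_\T k^2\,dy'=1$. Hence $1\le\Theta(\beta)\le\max J$, and $\Theta(\beta)>1$ unless $\beta$ is constant.
\item[(b)] $\int_\T k^2\log k^2\,dy'\le6N(\Theta(\beta)-1)$.
\item[(c)] $\int_{\T\times\R}|\nabla(\omega-(\min\beta-y_N)_+)|^2\,dy\le\max\beta-\min\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The harmonic function $h=-\partial_N\omega$ equals $k/J$ on $\partial D$ and tends to $1$ as $y_N\to-\infty$. So (a) follows from \eqref{mean}.

To prove (b), let $r=|\nabla\omega|$ and $H=D^2\omega$. By the maximum principle, $0<h\le r$. Since $H$ is symmetric and traceless, $|\nabla r|^2\le\frac{N-1}N|H|^2$. Therefore
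\[
\Delta r=\frac{|H|^2-|\nabla r|^2}r\ge\frac{|H|^2}{Nr},
\]
while
\[
\Delta(h\log r)=\frac{2\nabla h\cdot\nabla r}r+h\,\frac{|H|^2-2|\nabla r|^2}{r^2}\le\frac{3|H|^2}r .
\]
Thus $3Nr-h\log r$ is bounded and subharmonic, and it tends to $3N$ as $y_N\to-\infty$. Comparing it with the harmonic extension of its boundary values and using \eqref{mean}, we obtain
\[
3N\le\int_\T\Big(3Nk-\frac kJ\log k\Big)kJ\,dy'=3N\Theta(\beta)-\int_\T k^2\log k\,dy' .
\]

For (c) we may assume that $\min\beta=0$. The bounded function $z=\omega-(-y_N)_+$ vanishes outside $D$, and in $D$ the measure $-\Delta z$ is the surface measure of $\{y_N=0\}$. Hence $\int|\nabla z|^2dy=\int_\T z(y',0)\,dy'$, which is at most $\max\beta$ by \eqref{bounds}.
\end{proof}

\begin{lemma}\label{l:steep}
We have $\liminf_{\lambda\to\infty}\Theta(\lambda b)\ge1+\frac1{6N}\log\frac1{|Z|}$, the right-hand side being $+\infty$ if $|Z|=0$.
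\end{lemma}

\begin{proof}
We may assume that $\min b=0$. Let $\beta=\lambda b$, fix $s>0$, and put $E(t)=\int_{\{y_N>t\}}|\nabla\omega|^2dy$. For $t>\lambda s$, the function $\omega(\cdot,t)$ vanishes on $\{b\le s\}$, a fixed set of positive measure. Integration by parts and the Poincar\'e inequality on $\T$ give, for a.e.\ such $t$,
\[
E(t)=-\int_\T\omega\,\partial_N\omega\,(y',t)\,dy'\le C_s\int_\T|\nabla\omega(y',t)|^2dy'=-C_sE'(t).
\]
By Lemma \ref{l:cell}(c), $E(0)\le\lambda\max b$. Hence $E(2\lambda s)\le e^{-\lambda s/C_s}\lambda\max b$.

Now use the Rellich identity on $D$ with $Y=\chi(y_N)e_N$, where $\chi$ increases from $0$ to $1$ on $[2\lambda s,3\lambda s]$. It gives
\begin{equation}\label{conc}
\int_{\{b>3s\}}k^2\,dy'\le\frac C{\lambda s}\,E(2\lambda s)\to0\qquad\text{as }\lambda\to\infty .
\end{equation}

Suppose that $\Theta(\lambda b)\to\Lambda<\infty$ along a sequence $\lambda\to\infty$. By Lemma \ref{l:cell}(b) the functions $k^2$ are equi-integrable. So a subsequence converges weakly in $L^1(\T)$ to some $f\ge0$, with $\int f=1$ and $\int f\log f\le6N(\Lambda-1)$. By \eqref{conc}, $f$ vanishes outside $Z$. Thus $|Z|>0$, and Jensen's inequality gives $\int f\log f\ge\log(1/|Z|)$.
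\end{proof}

\subsection{Test functions and compactness}

From now on $\omega$, $k$, $J$ refer to $\beta=\eps^{\alpha-1}b$. We put
\[
\omega_\eps(x)=\eps\,\omega(x/\eps),\qquad k_\eps(x)=k(x'/\eps),\qquad s_\eps=\eps^\alpha\min b .
\]
By \eqref{bounds} and Lemma \ref{l:cell}(c), $\omega_\eps\ge(s_\eps-x_N)_+$, and $\omega_\eps\to(-x_N)_+$ both uniformly and in $H^1(W\times(-1,1))$.

Let $e_i\in C^1(\overline W)$ be the Dirichlet eigenfunctions of the Laplacian in $W$. Let $\mathcal D$ be the linear span of the functions $e_i(x')\sin(m\pi x_N)$, $i,m\ge1$. Their Laplacians span a dense subspace of $L^2(\Om)$.

\begin{lemma}\label{l:rec}
For $v\in\mathcal D$ there are $v_\eps\in U(\Oe)$, depending linearly on $v$, such that $1_{\Oe}\Delta v_\eps\to1_\Om\Delta v$ in $L^2(\R^N)$ and
\[
\int(v_\eps)_\nu^2\,dS_\eps=\Theta_\eps\Big(\int_\Gamma v_\nu^2\,dS+o(1)\Big)+\int_{\partial\Om\setminus\Gamma}v_\nu^2\,dS .
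\]
\end{lemma}

\begin{proof}
Write $v=-x_N\phi$. The function $\phi$ belongs to $C^1(\overline W\times[-1,1])$ and has bounded Laplacian. It vanishes for $x'\in\partial W$ and for $x_N=-1$. Put $v_\eps=\phi\,\omega_\eps$. Then $\Delta v_\eps=\omega_\eps\Delta\phi+2\nabla\omega_\eps\cdot\nabla\phi$ converges as required.

On $\partial\Oe\setminus\Gamma_\eps$ we have $(v_\eps)_\nu=\omega_\eps\phi_\nu$, so the integral over this part tends to $\int_{\partial\Om\setminus\Gamma}v_\nu^2\,dS$. On $\Gamma_\eps$ we have $(v_\eps)_\nu=-\phi k_\eps$. The nonnegative periodic function $k^2J$ has mean $\Theta_\eps$, and $\phi$, extended by zero for $x'\notin W$, is uniformly continuous. Summing over the cells, we obtain
\[
\int_W\phi(x',g_\eps(x'))^2\,(k^2J)(x'/\eps)\,dx'=\Theta_\eps\Big(\int_W\phi(x',0)^2dx'+o(1)\Big).
\]
Since $v_\nu=-\phi$ on $\Gamma$ and $\Theta_\eps\ge1$, the lemma follows.
\end{proof}

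\begin{lemma}\label{l:cpt}
Suppose that $\Theta_\eps$ is bounded. If $F_\eps\wto0$ in $L^2(\R^N)$, then $\int(R_\eps F_\eps)^2dS_\eps\to0$.
\end{lemma}

\begin{proof}
Let $u\in U(\Oe)$ solve $-\Delta u=F$, and recall that $\|\nabla u\|\le C\|F\|$. Let $X_W$ be a smooth field with $X_W\cdot\nu\ge1$ on $\partial W$. Identity \eqref{rellich}, first with $Y=(X_W(x'),-1)$ and then with $Y=(1+x_N)e_N$, gives
\begin{align}
\int_{\partial\Oe\setminus\Gamma_\eps}u_\nu^2\,dS_\eps&\le C\int_{\Gamma_\eps}u_\nu^2\,dS_\eps+C\|F\|\,\|\nabla u\|,\label{side}\\
\int_{\Gamma_\eps}u_\nu^2\,dS_\eps&\le C(1+\eps^{\alpha-1})\|F\|\,\|\nabla u\| .\label{top}
\end{align}
By Lemma \ref{l:H1}, the solutions $u_\eps$ with data $F_\eps$ tend to zero in $H^1$. This proves the lemma for $\alpha\ge1$. For $\alpha<1$, it remains to estimate the integral over $\Gamma_\eps$. In this case $|Z|>0$ by Lemma \ref{l:steep}. Put $t_\eps=s_\eps-\eps$.

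\emph{Step 1: data supported in $\{x_N\ge t_\eps\}$.} Tile this half-space by boxes of height $2\eps$ whose bases are periodicity cells. On each box, $u$ vanishes on a subset of relative measure at least $|Z|/2$. Hence $\int_{\{x_N>t_\eps\}}u^2\,dx\le C\eps^2\|\nabla u\|^2$. Since $\|\nabla u\|^2=\int Fu$, we get $\|\nabla u\|\le C\eps\|F\|$. By \eqref{top},
\begin{equation}\label{step1}
\int_{\Gamma_\eps}(R_\eps F)^2dS_\eps\le C\eps^\alpha\|F\|^2 .
\end{equation}

\emph{Step 2: data supported in $\{x_N\in L\}$, for an interval $L\subset(-1,t_\eps)$.} We claim that
\begin{equation}\label{step2}
\int_{\Gamma_\eps}(R_\eps F)^2dS_\eps\le C\,\Theta_\eps\,|L|\,\|F\|^2 .
\end{equation}
By density we may take $F$ bounded. Let $\psi=1_{\{x_N\in L\}}$. Since $R_\eps$ preserves positivity, the Cauchy--Schwarz inequality gives $(R_\eps F)^2\le R_\eps(\psi)\,R_\eps(F^2)$.

The function $z=\int_L\big(\omega_\eps-(s-x_N)_+\big)ds$ is nonnegative and solves $-\Delta z=\psi$ in $\Oe$. Near $\Gamma_\eps$ it equals $|L|\,\omega_\eps$. By comparison, $R_\eps\psi\le|L|\,k_\eps$ on $\Gamma_\eps$.

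Let $h$ be the bounded periodic harmonic function on $\{x_N<g_\eps(x')\}$ with boundary values $k_\eps$. It is positive. By \eqref{mean}, its mean on each horizontal plane below $s_\eps$ is $\Theta_\eps$. Harnack's inequality gives $h\le C\Theta_\eps$ for $x_N\le t_\eps$. Using \eqref{dual}, we conclude that
\[
\int_{\Gamma_\eps}(R_\eps F)^2dS_\eps\le|L|\int_{\partial\Oe}h\,R_\eps(F^2)\,dS_\eps=|L|\int_{\Oe}hF^2dx\le C\,\Theta_\eps|L|\,\|F\|^2 .
\]

\emph{Step 3.} Fix $\eta\in(0,1)$. Let $\chi(x_N)$ be smooth, with values in $[0,1]$, equal to $0$ for $x_N\le-\eta$ and to $1$ for $x_N\ge-\eta/2$. Put
\[
G_\eps=-1_{\Oe}\Delta(\chi u_\eps)=1_{\Oe}\big(\chi F_\eps-2\chi'\partial_Nu_\eps-\chi''u_\eps\big).
\]
Then $R_\eps G_\eps=R_\eps F_\eps$ on $\Gamma_\eps$, and $\limsup\|G_\eps\|\le\sup\|F_\eps\|$. Split $G_\eps$ at the height $t_\eps$, and apply \eqref{step1} and \eqref{step2} with $L=(-\eta,t_\eps)$. This gives
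\[
\limsup\int_{\Gamma_\eps}(R_\eps F_\eps)^2dS_\eps\le C\eta,
\]
with $C$ independent of $\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:osc}]
The assertions on $\Theta_\eps$ in (i)--(iii) follow from Lemmas \ref{l:cell}(a) and \ref{l:steep}. For the rest, it suffices to consider sequences along which $\Theta_\eps\to\tau\in[1,\infty]$.

Suppose that $\tau=\infty$. The form $\int_\Gamma v_\nu^2\,dS$ is positive definite on the span of the functions $e_i(x')\sin(\pi x_N)$, $i\le n$. By the min-max principle and Lemma \ref{l:rec}, both $d_n^{\Theta_\eps}$ and $d_n(\Oe)$ are at most $C_n/\Theta_\eps$, so both tend to zero.

Suppose that $\tau<\infty$. Lemma \ref{l:cpt} implies that the norms $\|R_\eps\|$ are bounded. Let $F_\eps\wto F$. Replacing $F_\eps$ by $1_{\Oe}F_\eps$, we may assume that $F$ vanishes outside $\Om$. For $v\in\mathcal D$, write
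\[
F_\eps+1_{\Oe}\Delta v_\eps=(F+1_\Om\Delta v)+G_\eps,
\]
where $G_\eps\wto0$ by Lemma \ref{l:rec}. By Lemma \ref{l:cpt},
\[
\limsup\|R_\eps F_\eps+(v_\eps)_\nu\|_{L^2(\partial\Oe)}\le C\|F+1_\Om\Delta v\| .
\]
Moreover $\int(v_\eps)_\nu^2\,dS_\eps\to\int\theta_\tau v_\nu^2\,dS$ by Lemma \ref{l:rec}. Letting $-\Delta v\to F$ in $L^2(\Om)$, we obtain
\[
\int(R_\eps F_\eps)^2dS_\eps\to\int\theta_\tau(RF)^2dS .
\]
Lemma \ref{l:norm} gives $\|S_{\Oe}-S_{\Om,\theta_\tau}\|\to0$. Hence $d_n(\Oe)\to d_n^\tau=\lim d_n^{\Theta_\eps}$.
\end{proof}

\end{document}
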